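\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\real}{\mathbb{R}}
\newcommand{\Sset}{\mathcal{S}}
\newcommand{\Dset}{\mathcal{D}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator*{\argmin}{arg\,min}
\allowdisplaybreaks

\begin{document}
\title{Approximating Projected Dynamical Systems by Control Barrier Functions: An Exact Criterion and the Optimal Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Delimpaltadakis, Cortés and Heemels proved that, for one smooth constraint, trajectories filtered through a \emph{Control Barrier Function} (CBF) converge to those of a \emph{Projected Dynamical System} (PDS) as the CBF gain $\alpha$ tends to infinity. Their theorem gives no rate. We allow any finite number of constraints and a state-dependent metric, and find a condition on the constraints that is necessary and sufficient for convergence for all continuous nominal vector fields. For Lipschitz data, we prove that the state error is $O(1/\alpha)$ and the $L^2$ velocity error is $O(1/\sqrt\alpha)$. Both orders are optimal. The estimates hold under the Mangasarian--Fromovitz condition. For concave constraints and a constant metric, the state estimate needs no constraint qualification and has a universal constant. We also prove convergence, and the same rates under a rank condition, for extended PDSs, in which only part of the dynamics is projected.
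\end{abstract}

\section{Introduction}
\emph{Projected Dynamical Systems} (PDSs) keep a state in a set $\Sset$ by projecting a nominal vector field onto the tangent cone of $\Sset$ \cite{nagurney,hauswirth2021}. The velocity typically jumps when the state meets the boundary. This is inconvenient when the PDS is a controller to be implemented, or a flow to be simulated.

\emph{Control Barrier Functions} (CBFs) enforce the same constraints gradually \cite{ames}. A Quadratic Program (QP) selects the velocity closest to the nominal one among those along which no constraint function decays faster than exponentially with rate $\alpha$. Delimpaltadakis, Cortés and Heemels \cite[Thms. IV.1, IV.2]{dch} showed that the resulting trajectories converge to PDS trajectories as $\alpha\to\infty$. They consider a compact set defined by one function, whose gradient is Lipschitz and does not vanish on the boundary.

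That result does not say how large $\alpha$ must be to reach a given accuracy. It does not cover sets with corners, such as boxes, and it leaves partial projections to future work. We address these three points.

\subsection*{Contributions}
We characterize the constraint systems for which convergence holds (Thm.~\ref{thm:conv}). The only obstruction is a spurious equilibrium that persists for all gains. We then prove that states converge at rate $1/\alpha$, and velocities at rate $1/\sqrt\alpha$ in $L^2$ (Thm.~\ref{thm:rate}). This covers the Lipschitz case of \cite{dch} and, more generally, systems of equalities and inequalities with locally Lipschitz gradients that satisfy the Mangasarian--Fromovitz Constraint Qualification (MFCQ). For concave constraints the bound is explicit and independent of the dimension and of the number of constraints (Thm.~\ref{thm:convex}). The order $1/\alpha$ cannot be improved along any trajectory that meets the boundary transversally (Prop.~\ref{prop:lower}). Along exponentially attracting trajectories it holds uniformly in time (Cor.~\ref{cor:infinite}). Finally, Thm.~\ref{thm:extended} treats extended PDSs. Examples show that, without our additional hypotheses, convergence can be arbitrarily slow and extended PDSs can have many solutions.

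\subsection*{Related work}
The closest work is \cite{dch}, together with its precursor \cite{dh}. There, the CBF-based dynamics are shown to be a vanishing perturbation of the PDS, and convergence follows by compactness. The papers \cite{ac1,ac2} allow several constraints. They study equilibria and stability, and \cite{ac1} proves pointwise convergence of the vector fields. Anti-windup approximations \cite{aw} are a different regularization, whose trajectories may leave $\Sset$. We know of no earlier estimate of the distance between CBF-based and PDS trajectories.

A direct monotonicity argument gives only order $1/2$, the order obtained in \cite{bv} for a time-stepping scheme with linearized constraints. For the implicit Euler scheme applied to subgradient flows, order one was obtained in \cite{rulla,nsv} by showing that the local residuals have a small sum. We borrow that strategy. Our vector fields are not gradients and our feasible velocities depend on the state, so we bound the residual differently, by comparing a trajectory with its own time shift. The Gr\"onwall argument in a variable metric is of the kind used for uniqueness in \cite{hauswirth2021}. Our convergence criterion is a variant, restricted to feasible points, of the CAKKT-regularity of \cite{andreani}.

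Extended PDSs are studied in \cite{ht}, and their relation to variable metrics in \cite{sharif}. A CBF-based controller with partial correction, and its feasibility for large gains, appear in \cite{sfo}. The recent paper \cite{motion} notes that existing convergence results cover neither partial projections nor sector-shaped sets, and gives a dedicated design for sectors. We treat partial projections, but not sectors.

\section{Preliminaries}
\subsection{Notation}
We write $\|\cdot\|$ for the Euclidean norm, $\ball$ for its closed unit ball, and $d(x,A)$ for the distance from $x$ to $A$. The symmetric positive-definite matrices form the set $\mathbb S^n_+$, and $\|v\|_P^2=v^\top Pv$.

\subsection{Variational Analysis}
Let $h_1,\dots,h_p:\real^n\to\real$ be continuously differentiable, and let
\[
\Sset=\{x\mid h_i(x)\ge0,\ i=1,\dots,p\},\qquad I(x)=\{i\mid h_i(x)=0\}.
\]
An equality $c_j(x)=0$ is represented by the pair $c_j,-c_j$. The tangent cone $T_\Sset(x)$ consists of all limits of $(x_k-x)/t_k$ with $x_k\in\Sset$ and $t_k\downarrow0$ \cite{rw}. For $x\in\Sset$ define
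\[
K(x)=\{u\mid \nabla h_i(x)^\top u+h_i(x)\ge0,\ i=1,\dots,p\}.
\]
This set is closed and convex and contains $0$. Hence $\alpha K(x)$ increases with $\alpha$. The union of these sets is the linearized cone $\{u\mid\nabla h_i(x)^\top u\ge0,\ i\in I(x)\}$, which contains $T_\Sset(x)$. \emph{Abadie's condition} says that the two cones agree, that is, $K(x)\subseteq T_\Sset(x)$ for all $x\in\Sset$.

Suppose the constraints are split into inequalities and equalities $c(x)=0$. \emph{MFCQ} says that, at every $x\in\Sset$, the Jacobian $Dc(x)$ has full row rank and some $\bar w\in\ker Dc(x)$ satisfies $\nabla h_i(x)^\top\bar w>0$ for all active inequalities. It is classical that Abadie's condition holds under MFCQ, and for affine constraints.

\subsection{Differential Inclusions}
A \emph{solution} of $\dot x\in F(x)$ is a locally absolutely continuous function with values in $\Sset$ that satisfies the inclusion almost everywhere. An \emph{equilibrium} is a constant solution. The \emph{Krasovskii regularization} of a locally bounded $g:\Sset\to\real^n$ assigns to $x$ the convex hull of all limits of sequences $g(x_k)$ with $\Sset\ni x_k\to x$. It is upper semicontinuous, has compact convex values and contains $g(x)$. It equals $\{g(x)\}$ wherever $g$ is continuous.

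We use the viability theorem \cite[Ch. 4]{aubin}: if $F$ is upper semicontinuous with compact convex values on a locally closed set, and $F(x)$ meets the tangent cone at each point $x$, then a local solution in that set starts from every point.

\section{Background on Projected Dynamical Systems and Control Barrier Functions}
Throughout, the nominal vector field $f:\Sset\to\real^n$ and the metric $P:\Sset\to\mathbb S_+^n$ are continuous. The set $\Sset$ need not be bounded.

\subsection{Projected Dynamical Systems}
The PDS is
\begin{equation}\label{eq:pds}
\dot x\in\argmin_{v\in T_\Sset(x)}\|v-f(x)\|_{P(x)}.
\end{equation}

\subsection{Control-Barrier-Function-based dynamics}
For $\alpha>0$, the CBF constraints $\nabla h_i(x)^\top v+\alpha h_i(x)\ge0$ say that $v\in\alpha K(x)$. The CBF-based vector field is
\begin{equation}\label{eq:qp}
f_\alpha(x)=\argmin_{v\in\alpha K(x)}\|v-f(x)\|_{P(x)}.
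\end{equation}
It is characterized by $f_\alpha(x)\in\alpha K(x)$ and
\begin{equation}\label{eq:vi}
(f(x)-f_\alpha(x))^\top P(x)(w-f_\alpha(x))\le0\quad\text{for all }w\in\alpha K(x).
\end{equation}
Taking $w=0$ gives $\|f_\alpha(x)\|_{P(x)}\le\|f(x)\|_{P(x)}$. Feedback laws defined by QPs with several constraints can fail to be Lipschitz, or even continuous \cite{mac}. We therefore define the \emph{CBF-based dynamics} by
\begin{equation}\label{eq:cbf}
\dot x\in F_\alpha(x),
\end{equation}
where $F_\alpha$ is the Krasovskii regularization of $f_\alpha$. Every solution of $\dot x=f_\alpha(x)$ solves \eqref{eq:cbf}, and the converse holds when $f_\alpha$ is continuous, as it is in \cite{dch}. Under Abadie's condition, the viability theorem gives a solution from every point of $\Sset$. A maximal solution then either exists for all times or leaves every compact set. We do not assume uniqueness.

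\begin{remark}
The interconnections of \cite{dch} are the case in which $x=(\zeta,\xi)$, $p=1$, $h_1$ depends only on $\xi$, and the metric is constant and block diagonal. The hypotheses made there imply MFCQ, with a locally Lipschitz gradient.
\end{remark}

\section{Convergence of CBF-based dynamics to PDSs}
We first determine when trajectories converge, and then how fast. Proofs not given here are in Section~\ref{sec:proofs}.

\subsection{A necessary and sufficient condition}
\begin{assumption}\label{as:conv}
For every $\bar x\in\Sset$ and $w\in T_\Sset(\bar x)$, we have $d(w,\alpha K(x))\to0$ as $\Sset\ni x\to\bar x$ and $\alpha\to\infty$ jointly.
\end{assumption}

\begin{theorem}\label{thm:conv}
For given $h_1,\dots,h_p$ and $P$, the following are equivalent.
\begin{enumerate}
\item Assumption~\ref{as:conv} holds.
\item For every continuous $f$, every $T>0$ and every $\alpha_k\to\infty$, each uniformly bounded sequence of solutions $\phi_k:[0,T]\to\Sset$ of \eqref{eq:cbf} with $\alpha=\alpha_k$ has a subsequence that converges uniformly on $[0,T]$ to a solution $\phi$ of \eqref{eq:pds}. Along it, $\dot\phi_k\to\dot\phi$ in $L^2$.
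\item For every constant $f$, each point that is an equilibrium of \eqref{eq:cbf} for all $\alpha>0$ is an equilibrium of \eqref{eq:pds}.
\end{enumerate}
\end{theorem}
In statement 2, the whole sequence converges if the $\phi_k$ share an initial state from which the PDS has a unique solution.

\begin{corollary}
If $f_\alpha$ is continuous on $\Sset$ for all constant $f$ and all $\alpha$, then the statements of Thm.~\ref{thm:conv} hold.
\end{corollary}
\begin{proof}
At an equilibrium $x$ of \eqref{eq:cbf} we have $f_\alpha(x)=0$. By \eqref{eq:vi}, $f^\top P(x)w\le0$ on the cone generated by $K(x)$, and hence on $T_\Sset(x)$. So $x$ is an equilibrium of \eqref{eq:pds}, which is statement 3.
\end{proof}

\subsection{The optimal rate}
Assumption~\ref{as:conv} allows arbitrarily slow convergence (Section~\ref{ex:slow}). For a rate we use a quantitative version of it.

\begin{assumption}\label{as:rate}
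Abadie's condition holds, and for every compact $\Dset\subseteq\Sset$ there are $\beta>0$ and $\kappa\ge0$ such that
\begin{equation}\label{eq:Q}
d(y-x,\beta K(x))\le\kappa\|y-x\|^2\quad\text{for all }x,y\in\Dset.
\end{equation}
\end{assumption}

\begin{proposition}\label{prop:cq}
The following hold.
\begin{enumerate}
\item Condition \eqref{eq:Q}, on all compact sets, implies Assumption~\ref{as:conv}.
\item If all $h_i$ are concave, then \eqref{eq:Q} holds on $\Sset$ with $\beta=1$ and $\kappa=0$.
\item MFCQ implies Assumption~\ref{as:conv}. If the $\nabla h_i$ are also locally Lipschitz, it implies Assumption~\ref{as:rate}.
\end{enumerate}
\end{proposition}
In particular, Assumption~\ref{as:rate} holds for every affine description of a polyhedron, however degenerate.

\begin{theorem}\label{thm:rate}
Let Assumption~\ref{as:rate} hold, and let $f$ and $P$ be locally Lipschitz. For every compact $\Dset\subseteq\Sset$ and $T>0$ there is a constant $C$ with the following property. If $\alpha>0$, $T'\le T$, and $\phi,\phi_\alpha:[0,T']\to\Dset$ solve \eqref{eq:pds} and \eqref{eq:cbf}, respectively, with $\phi(0)=\phi_\alpha(0)$, then
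\begin{equation}\label{eq:rate}
\max_{t\in[0,T']}\|\phi_\alpha(t)-\phi(t)\|\le\frac C\alpha,\qquad
\int_0^{T'}\|\dot\phi_\alpha-\dot\phi\|^2\,dt\le\frac C\alpha .
\end{equation}
Moreover, let $\phi$ be any solution of \eqref{eq:pds} on $[0,T]$. For all large $\alpha$, every maximal solution of \eqref{eq:cbf} from $\phi(0)$ exists on $[0,T]$ and satisfies \eqref{eq:rate} with $T'=T$ and a constant independent of $\alpha$.
\end{theorem}

Thm.~\ref{thm:conv} and Prop.~\ref{prop:cq} contain \cite[Thm. IV.1]{dch}. Thm.~\ref{thm:rate} adds a rate to its Lipschitz case. Neither compactness of $\Sset$ nor the class-$\mathcal K_\infty$ bound assumed in \cite{dch} is needed. For concave constraints the constant can be made explicit.

\begin{theorem}\label{thm:convex}
Let all $h_i$ be concave, let $P$ be constant, and let $f$ be $L$-Lipschitz on $\Sset$ in the norm $\|\cdot\|_P$. Let $\alpha>0$, and let $\phi,\phi_\alpha$ solve \eqref{eq:pds} and \eqref{eq:cbf} on $[0,T]$ from the same state. If $\|f(\phi_\alpha(\cdot))\|_P\le M$ on $[0,T]$, then
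\[
\|\phi_\alpha(t)-\phi(t)\|_P\le\frac{\sqrt5\,M\ee^{Lt}}{\alpha},\qquad t\in[0,T].
\]
\end{theorem}

The order $1/\alpha$ is forced by the CBF constraint itself.

\begin{proposition}\label{prop:lower}
Let $\phi$ solve \eqref{eq:pds} on $[0,t_0]$. Suppose that $h_i(\phi(t_0))=0$ and that $h_i\circ\phi$ has left derivative $-a<0$ at $t_0$. Then any solutions $\phi_\alpha$ of \eqref{eq:cbf} on $[0,t_0]$ satisfy
\[
\liminf_{\alpha\to\infty}\ \alpha\max_{[0,t_0]}\|\phi_\alpha-\phi\|\ge\frac{a}{(1+\ee)\|\nabla h_i(\phi(t_0))\|}.
\]
\end{proposition}

Under a stability hypothesis, the horizon can be removed.

\begin{corollary}\label{cor:infinite}
Under the hypotheses of Thm.~\ref{thm:rate}, let $\phi$ be a bounded solution of \eqref{eq:pds} on $[0,\infty)$. Suppose there are $k,\mu,\rho>0$ such that, for each $s\ge0$, every point of $\Sset$ within distance $\rho$ of $\phi(s)$ is the initial state of a solution $\psi$ of \eqref{eq:pds} on $[s,\infty)$ with
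\[
\|\psi(t)-\phi(t)\|\le k\ee^{-\mu(t-s)}\|\psi(s)-\phi(s)\|.
\]
Then there is $C$ such that, for all large $\alpha$, every maximal solution of \eqref{eq:cbf} from $\phi(0)$ exists for all $t\ge0$ and satisfies $\sup_{t\ge0}\|\phi_\alpha(t)-\phi(t)\|\le C/\alpha$.
\end{corollary}

\subsection{Extended PDSs}
Write $x=(\zeta,\xi)\in\real^{n-m}\times\real^m$ and $E=\{0\}\times\real^m$. The constraints may depend on both components, but now only $\dot\xi$ may be corrected. The \emph{extended PDS} and the \emph{extended CBF-based dynamics} are obtained from \eqref{eq:pds} and \eqref{eq:qp} by using the sets
\[
T_\Sset(x)\cap(f(x)+E)\quad\text{and}\quad\alpha K(x)\cap(f(x)+E)
\]
in place of $T_\Sset(x)$ and $\alpha K(x)$.

\begin{theorem}\label{thm:extended}
The following hold for the extended systems.
\begin{enumerate}
\item Suppose that for each $x\in\Sset$ some $\bar w\in E$ satisfies $\nabla h_i(x)^\top\bar w>0$ for all $i\in I(x)$. Then, near any compact subset of $\Sset$ and for all large $\alpha$, the QP is feasible and defines a continuous vector field tangent to $\Sset$. Moreover, statement 2 of Thm.~\ref{thm:conv} holds.
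\item Suppose that the vectors $\nabla_\xi h_i(x)$, $i\in I(x)$, are linearly independent for each $x\in\Sset$, and that $f$, $P$ and the $\nabla h_i$ are locally Lipschitz. Then the conclusions of Thm.~\ref{thm:rate} hold for all $\alpha$ above a threshold depending on $\Dset$.
\end{enumerate}
\end{theorem}
Section~\ref{ex:extended} shows that statement 2 is false if linear independence is replaced by the hypothesis of statement 1, even for polynomial data.

\section{Examples}
All examples use the Euclidean metric.

\subsection{Both orders in Thm.~\ref{thm:rate} are attained}
Take $h_1(x)=x$ on $\real$, $f=-1$, initial state $1$, and $\alpha\ge1$. Then $\phi(t)=\max\{1-t,0\}$. The CBF-based solution agrees with $\phi$ until $t=1-1/\alpha$, and equals $\alpha^{-1}\ee^{-\alpha(t-1)-1}$ afterwards. Hence
\[
\phi_\alpha(1)-\phi(1)=\frac1{\ee\alpha},\qquad\int_1^2|\dot\phi_\alpha-\dot\phi|^2dt=\frac{1-\ee^{-2\alpha}}{2\ee^2\alpha}.
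\]
So the best constant in Thm.~\ref{thm:convex} lies between $1/\ee$ and $\sqrt5$.

\subsection{A redundant constraint can destroy convergence}
Take $h_1=x_2$, $h_2=x_1^2+x_2^2$ and $f=(1,0)$. Then $\Sset$ is a half-plane and Abadie's condition holds. For $x_1<0$ we have $f_\alpha(x_1,0)=(\min\{1,\alpha|x_1|/2\},0)$. For every $\alpha$, the solution from $(-1,0)$ approaches the origin and never reaches it. The PDS solution passes through the origin at unit speed.

\subsection{Convergence can be arbitrarily slow}\label{ex:slow}
Add to the first example a smooth constraint $h_2$ that vanishes on $(-\infty,0]$, increases strictly on $[0,\infty)$, and has $h_2(1)=1$. The set $\Sset$ is unchanged and $K(x)\supseteq[0,\infty)$, so Abadie's condition and Assumption~\ref{as:conv} hold. The CBF constraint gives $h_2(\phi_\alpha(1))\ge\ee^{-\alpha}$, and therefore
\[
\phi_\alpha(1)-\phi(1)\ge h_2^{-1}(\ee^{-\alpha}).
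\]
For $h_2(x)=\exp(1-x^{-r})$ with $r>0$, this bound is $(1+\alpha)^{-1/r}$. Flatter functions make it tend to zero as slowly as desired.

\subsection{An extended PDS with a continuum of solutions}\label{ex:extended}
Let $\zeta,\xi\in\real^2$ and
\[
f=(1,\,-3\xi_1,\,\zeta_1,\,-2),\qquad h_1=\xi_2,\qquad h_2=\xi_2-\zeta_1\xi_1-\zeta_2 .
\]
The hypothesis of Thm.~\ref{thm:extended}, statement 1, holds with $\bar w=(0,0,0,1)$. For $|c|\le1/2$, consider the curve $\zeta=(t,-ct^3)$, $\xi=(ct^2,0)$. It satisfies the $\zeta$-equation, both constraints vanish along it, and
\[
\dot\xi=(t,-2)+(1+2c)\nabla_\xi h_1+(1-2c)\nabla_\xi h_2 .
\]
These are the optimality conditions of the partial projection, so all these curves solve the extended PDS from the origin. A CBF-based solution cannot be within $C/\alpha$ of all of them for large $\alpha$.

\section{Conclusion}
CBF-based dynamics approximate a PDS for all continuous nominal vector fields exactly when Assumption~\ref{as:conv} holds. For Lipschitz data, the error has the optimal order $1/\alpha$ under MFCQ or concavity. Assumption~\ref{as:rate} is a sufficient condition for this rate, and we do not claim that it is necessary. The best constant in Thm.~\ref{thm:convex} and the case of sector-shaped sets are not settled here.

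\section{Technical results and proofs}\label{sec:proofs}
\subsection{Proof of Thm.~\ref{thm:conv}}
The first lemma is stated in a form that also covers the extended systems.

\begin{lemma}\label{lem:limit}
For $x\in\Sset$, let $A_\alpha(x)$ be closed convex sets and let $A(x)$ be arbitrary sets. Assume that, for all $\bar x\in\Sset$ and $w\in A(\bar x)$, we have $d(w,A_\alpha(x))\to0$ as $\Sset\ni x\to\bar x$ and $\alpha\to\infty$. Define $f_\alpha$ and $F_\alpha$ with $A_\alpha(x)$ in place of $\alpha K(x)$. Let $\alpha_k\to\infty$, and let $\phi_k$ be equi-Lipschitz solutions of $\dot x\in F_{\alpha_k}(x)$ that converge uniformly on $[0,T]$ to $\phi$. If $\dot\phi\in A(\phi)$ almost everywhere, then $\dot\phi_k\to\dot\phi$ in $L^2$, and $\dot\phi$ minimizes $\|v-f(\phi)\|_{P(\phi)}$ over $v\in A(\phi)$ almost everywhere.
\end{lemma}
\begin{proof}
Fix $\bar x$ and $w\in A(\bar x)$, and let $q(v)=(f(\bar x)-v)^\top P(\bar x)(w-v)$. Choose $w_{\alpha,x}\in A_\alpha(x)$ tending to $w$ as $x\to\bar x$ and $\alpha\to\infty$. Since $f_\alpha(x)$ is at least as close to $f(x)$ as $w_{\alpha,x}$ is, it stays bounded. Testing \eqref{eq:vi} with $w_{\alpha,x}$ gives $\limsup q(f_\alpha(x))\le0$. The function $q$ is continuous and convex, so also $\limsup\max_{v\in F_\alpha(x)}q(v)\le0$.

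From now on evaluate $f$ and $P$ at $\phi(t)$. For almost every $t$, we have shown that
\begin{equation}\label{eq:limsup}
\limsup_{k\to\infty}\,(f-\dot\phi_k)^\top P(w-\dot\phi_k)\le0\quad\text{for all }w\in A(\phi(t)).
\end{equation}
Now use the identity
\[
\|\dot\phi_k-\dot\phi\|_P^2=(f-\dot\phi_k)^\top P(\dot\phi-\dot\phi_k)+(f-\dot\phi)^\top P(\dot\phi_k-\dot\phi).
\]
The integral of the first term on the right has nonpositive upper limit, by \eqref{eq:limsup} with $w=\dot\phi(t)$ and Fatou's lemma. The integral of the second tends to zero, because $\dot\phi_k\to\dot\phi$ weakly in $L^2$. Thus $\dot\phi_k\to\dot\phi$ in $L^2$, and almost everywhere along a subsequence. Then \eqref{eq:limsup} gives $(f-\dot\phi)^\top P(w-\dot\phi)\le0$ for all $w\in A(\phi(t))$. This implies $\|w-f\|_P\ge\|\dot\phi-f\|_P$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:conv}]
\emph{1 implies 2.} The maps $F_\alpha$ are bounded on compact sets, uniformly in $\alpha$. So the $\phi_k$ are equi-Lipschitz, and a subsequence converges uniformly to a Lipschitz curve $\phi$ in $\Sset$. Such a curve satisfies $\dot\phi\in T_\Sset(\phi)$ almost everywhere. Apply Lemma~\ref{lem:limit} with $A_\alpha=\alpha K$ and $A=T_\Sset$.

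\emph{2 implies 3.} Apply statement 2 to constant solutions.

\emph{3 implies 1.} Suppose that Assumption~\ref{as:conv} fails. Then there are $w\in T_\Sset(\bar x)$, $\delta>0$, $\Sset\ni x_k\to\bar x$ and $\alpha_k\to\infty$ with $d(w,\alpha_kK(x_k))\ge\delta$. By separation, there are unit vectors $\nu_k$ with
\[
\nu_k^\top u\le\nu_k^\top w-\delta\quad\text{for all }u\in\alpha_kK(x_k).
\]
Pass to a subsequence with $\nu_k\to\nu$. Taking $u=0$ gives $\nu^\top w\ge\delta$.

Let $f\equiv P(\bar x)^{-1}\nu$. Fix $\alpha>0$ and let $v_k=f_\alpha(x_k)$, a bounded sequence. Since $(\alpha_k/\alpha)v_k\in\alpha_kK(x_k)$, we have $\nu_k^\top v_k\le\alpha\|w\|/\alpha_k$. By \eqref{eq:vi} tested with $0$,
\[
\|v_k\|^2_{P(x_k)}\le f^\top P(x_k)v_k=\nu_k^\top v_k+o(1)\le o(1).
\]
Hence $0\in F_\alpha(\bar x)$ for every $\alpha$. On the other hand, $\|sw-f\|_{P(\bar x)}<\|f\|_{P(\bar x)}$ for small $s>0$, because $\nu^\top w>0$. So $\bar x$ is not an equilibrium of \eqref{eq:pds}, and statement 3 fails.
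\end{proof}

\subsection{Proof of Prop.~\ref{prop:cq}}
\begin{proof}
\emph{Item 1.} Let $w\in T_\Sset(\bar x)$, and choose $y_j=\bar x+t_jw_j\in\Sset$ with $t_j\downarrow0$ and $w_j\to w$. Take $\beta,\kappa$ for the set $(\bar x+\ball)\cap\Sset$. For large $j$, $x$ near $\bar x$ and $\alpha\ge\beta/t_j$, dividing \eqref{eq:Q} by $t_j$ gives
\[
d(w,\alpha K(x))\le\|w-(y_j-x)/t_j\|+\kappa\|y_j-x\|^2/t_j .
\]
As $x\to\bar x$, the right side tends to $\|w-w_j\|+\kappa t_j\|w_j\|^2$. Now let $j\to\infty$.

\emph{Item 2.} By concavity, $h_i(x)+\nabla h_i(x)^\top(y-x)\ge h_i(y)\ge0$. So $y-x\in K(x)$.

\emph{Item 3.} Fix $\bar x\in\Sset$ and the vector $\bar w$ from MFCQ. The orthogonal projector $Q_x$ onto $\ker Dc(x)$ is continuous near $\bar x$. Let $w\in T_\Sset(\bar x)$ and $\delta>0$. The vector $Q_x(w+\delta\bar w)$ tends to $w+\delta\bar w$ as $x\to\bar x$. It satisfies the linearized equalities, and has positive inner product with $\nabla h_i(x)$ for the inequalities active at $\bar x$. For the other inequalities, $\alpha h_i(x)\to\infty$. So it lies in $\alpha K(x)$ for $x\in\Sset$ near $\bar x$ and large $\alpha$. This proves Assumption~\ref{as:conv}.

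Now let the gradients be locally Lipschitz. For $x,y\in\Sset$ near $\bar x$ and $u=y-x$, Taylor's formula and the full rank of $Dc$ give a constant $\ell$ with
\[
\|u-Q_xu\|\le\ell\|u\|^2,\qquad h_i(x)+\nabla h_i(x)^\top Q_xu\ge-\ell\|u\|^2 .
\]
Put $z=Q_xu+R\|u\|^2Q_x\bar w$. For a large fixed $R$, this vector satisfies the inequalities defining $K(x)$ that correspond to constraints active at $\bar x$. It satisfies the others after the neighborhood is shrunk. So $z\in K(x)$, and $\|z-u\|\le(\ell+R\|\bar w\|)\|u\|^2$.

Cover $\Dset$ by finitely many such neighborhoods, and let $\rho$ be a Lebesgue number of the cover. This gives \eqref{eq:Q} with $\beta=1$ when $\|u\|<\rho$. For the remaining pairs, $d(u,K(x))\le\|u\|\le\|u\|^2/\rho$.
\end{proof}

\subsection{Proofs of Thms.~\ref{thm:rate} and \ref{thm:convex}}
\begin{lemma}\label{lem:key}
Let \eqref{eq:Q} hold on all compact sets, and let $\Dset\subseteq\Sset$ be compact. There are $\beta>0$ and $\kappa'\ge0$ such that, for all $\alpha>0$, $x,y\in\Dset$ and $v\in F_\alpha(x)$, the quantities $\eta=P(x)(f(x)-v)$ and $G=\eta^\top v$ satisfy
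\begin{equation}\label{eq:key}
G\ge0,\qquad\eta^\top(y-x)\le\frac\beta\alpha G+\kappa'\|y-x\|^2 .
\end{equation}
Moreover, $\|v\|_{P(x)}$, $\|f(x)-v\|_{P(x)}$ and $2\sqrt G$ are at most $\|f(x)\|_{P(x)}$. If all $h_i$ are concave, one can take $\beta=1$ and $\kappa'=0$.
\end{lemma}
\begin{proof}
Take $\beta,\kappa$ for $\Dset'=(\Dset+\ball)\cap\Sset$. First let $x\in\Dset'$ and $v=f_\alpha(x)$. By \eqref{eq:vi}, $\eta^\top u\le G/\alpha$ for all $u\in K(x)$. The choice $u=0$ gives $G\ge0$. By \eqref{eq:Q}, $y-x=\beta u+z$ with $u\in K(x)$ and $\|z\|\le\kappa\|y-x\|^2$. This gives \eqref{eq:key} with $\kappa'=\kappa N$, where $N$ bounds $\|\eta\|$ over $\Dset'$ and all $\alpha$.

The inequalities \eqref{eq:key} are preserved under limits in $(x,v)$. For fixed $x$ and $y$ they define a convex set of vectors $v$, since $\eta$ is affine and $G$ is concave in $v$. So they hold for all $v\in F_\alpha(x)$ with $x\in\Dset$. The three bounds follow from $\|f\|_P^2=\|v\|_P^2+\|f-v\|_P^2+2G$ and $2G\le\|v\|_P^2+\|f-v\|_P^2$. The last claim follows from Prop.~\ref{prop:cq}.
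\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:rate}]
Write $x=\phi_\alpha$, $v=\dot x$, $P_t=P(x(t))$, $r=f(x)-v$, $\eta=P_tr$ and $G=\eta^\top v$. For the PDS write $x^*=\phi$, $v^*=\dot x^*$, $r^*=f(x^*)-v^*$ and $\eta^*=P(x^*)r^*$. Let $\Delta=x-x^*$ and $\tau=2\beta/\alpha$. Below, $C$, $c>0$ and the constants in $O(\cdot)$ depend only on $\Dset$, $T$ and the data.

The vectors $v,r,\eta$ and their starred versions are bounded by $C$. So $x$, $f(x)$ and $P_t$ are $C$-Lipschitz in time. If $T'\le\tau$, then \eqref{eq:rate} is immediate. Assume $T'>\tau$ and put $J=[0,T'-\tau]$.

By Abadie's condition, $T_\Sset(x^*)$ is a convex cone containing $K(x^*)$. Hence $\eta^{*\top}u\le0$ on $K(x^*)$. With \eqref{eq:Q}, this gives
\begin{equation}\label{eq:star}
\eta^{*\top}v^*=0,\qquad\eta^{*\top}(y-x^*)\le C\|y-x^*\|^2\quad\text{for }y\in\Dset,
\end{equation}
where the first identity holds for any projection onto a cone.

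\emph{Step 1: the integral of $G$ is $O(\tau)$.} For $t\in J$, let
\[
\bar v(t)=\frac{x(t+\tau)-x(t)}\tau=\frac1\tau\int_0^\tau v(t+s)\,ds .
\]
Take $y=x(t+\tau)$ in \eqref{eq:key} and divide by $\tau$. This gives $\eta^\top\bar v\le G/2+C\tau$. Since $G=\eta^\top v$, we obtain
\begin{equation}\label{eq:half}
\tfrac12G\le\eta^\top(v-\bar v)+C\tau .
\end{equation}
Let $\omega(t)=\frac12\|r(t)\|_{P_t}^2$. For $0\le s\le\tau$, we have $v(t)-v(t+s)=r(t+s)-r(t)+O(s)$. Using the identity $2a^\top P(b-a)=\|b\|_P^2-\|a\|_P^2-\|b-a\|_P^2$ and $P_{t+s}=P_t+O(s)$, we get
\begin{equation}\label{eq:shift}
\eta(t)^\top\big(v(t)-v(t+s)\big)\le\omega(t+s)-\omega(t)-\tfrac12\|r(t+s)-r(t)\|_{P_t}^2+Cs .
\end{equation}
The first difference on the right telescopes:
\[
\int_J\big(\omega(t+s)-\omega(t)\big)\,dt\le s\,\|\omega\|_{L^\infty}.
\]
Also, $\frac12\|r(t+s)-r(t)\|^2_{P_t}\ge c\|v(t+s)-v(t)\|^2-Cs^2$. Integrate \eqref{eq:shift} over $t\in J$, average over $s\in[0,\tau]$, and apply Jensen's inequality. The result is
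\[
\int_J\eta^\top(v-\bar v)+c\int_J\|v-\bar v\|^2\le C\tau .
\]
Combine this with \eqref{eq:half} and $0\le G\le C$ to obtain
\begin{equation}\label{eq:gap}
\int_0^{T'}G\le C\tau,\qquad\int_J\|v-\bar v\|^2\le C\tau,\qquad\int_J\eta^\top(v-\bar v)\le C\tau .
\end{equation}

\emph{Step 2: states.} Let $V=\frac12\|\Delta\|^2_{P_t}$. We have $\dot\Delta=f(x)-f(x^*)-r+r^*$ and $P_tr^*=\eta^*+O(\|\Delta\|)$. Therefore, almost everywhere,
\begin{equation}\label{eq:V}
\dot V\le C\|\Delta\|^2-\eta^\top\Delta+\eta^{*\top}\Delta
\le C\|\Delta\|^2+\tfrac\tau2G+\eta^{*\top}\Delta ,
\end{equation}
where the second inequality is \eqref{eq:key} with $y=x^*$. By \eqref{eq:star} with $y=x$, we get $\dot V\le CV+\frac\tau2G$. Since $V(0)=0$, Gr\"onwall's inequality and \eqref{eq:gap} give $V\le C\tau^2$. Thus $\|\Delta\|\le C\tau$, which is the first estimate in \eqref{eq:rate}.

\emph{Step 3: velocities.} Apply \eqref{eq:star} with $y=x(t+\tau)=x^*+\Delta+\tau\bar v$. This gives $\eta^{*\top}\Delta+\tau\eta^{*\top}\bar v\le C\tau^2$. Insert this in \eqref{eq:V} and integrate over $J$. Since $V\ge0=V(0)$, it follows from \eqref{eq:gap} that $\int_J\eta^{*\top}\bar v\le C\tau$. Next, $\eta^*-\eta=P_t\dot\Delta+O(\tau)$, so
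\[
\eta^{*\top}v=\eta^{*\top}\bar v+\eta^\top(v-\bar v)+\dot\Delta^\top P_t(v-\bar v)+O(\tau).
\]
By \eqref{eq:gap} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cross}
\int_J\eta^{*\top}v\le C\tau+C\sqrt\tau\,\|\dot\Delta\|_{L^2(J)} .
\end{equation}
Put $b=P_tf(x)$, so that $\eta=b-P_tv$ and $\eta^*=b-P_tv^*+O(\tau)$. Using $\eta^{*\top}v^*=0$, we find
\[
\|v\|_{P_t}^2=b^\top v-G,\qquad\|v^*\|_{P_t}^2=b^\top v^*+O(\tau),\qquad v^{*\top}P_tv=b^\top v-\eta^{*\top}v+O(\tau).
\]
Hence
\[
\|\dot\Delta\|_{P_t}^2=2\eta^{*\top}v-b^\top\dot\Delta-G+O(\tau).
\]
The function $b$ is $C$-Lipschitz in time and $\|\Delta\|\le C\tau$, so integration by parts gives $\int_Jb^\top\dot\Delta=O(\tau)$. With \eqref{eq:cross} and $G\ge0$, this yields
\[
\|\dot\Delta\|^2_{L^2(J)}\le C\tau+C\sqrt\tau\,\|\dot\Delta\|_{L^2(J)}.
\]
So $\|\dot\Delta\|^2_{L^2(J)}\le C\tau$. The remaining interval has length $\tau$ and contributes at most $C\tau$.

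\emph{Step 4: continuation.} Given $\phi$ on $[0,T]$, take $\Dset=(\phi([0,T])+\ball)\cap\Sset$ and $\alpha$ larger than the constant in \eqref{eq:rate}. As long as $\|\phi_\alpha-\phi\|\le1$, both solutions lie in $\Dset$, and \eqref{eq:rate} bounds their distance by a number less than $1$. So the distance never reaches $1$, and $\phi_\alpha$ exists on $[0,T]$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:convex}]
We keep the notation above, use the norm $\|\cdot\|_P$, and take $\beta=1$, $\kappa'=0$ and $\tau=2/\alpha$. By Lemma~\ref{lem:key}, $\|v\|_P,\|r\|_P\le M$, $\omega\le M^2/2$ and $G\le M^2/4$. The term $C\tau$ in \eqref{eq:half} is absent. The term $Cs$ in \eqref{eq:shift} can be replaced by $LM^2s$. For $t>\tau$, Step 1 therefore gives
\[
\frac12\int_0^{t-\tau}G\le\frac\tau2\Big(\frac{M^2}2+LM^2t\Big).
\]
Bounding $G$ by $M^2/4$ on an interval of length at most $\tau$, we obtain
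\[
\int_0^tG\le\frac{M^2}\alpha\Big(\frac32+2Lt\Big)\quad\text{for all }t\in[0,T].
\]
Since $\Sset$ is convex, $T_\Sset(x^*)$ is a convex cone containing $\Delta$, so $\eta^{*\top}\Delta\le0$. By \eqref{eq:key}, $-\eta^\top\Delta\le G/\alpha$. Thus $\frac d{dt}\|\Delta\|_P^2\le2L\|\Delta\|_P^2+2G/\alpha$, and
\[
\|\Delta(t)\|_P^2\le\frac{M^2}{\alpha^2}(3+4Lt)+2L\int_0^t\|\Delta\|_P^2 .
\]
Gr\"onwall's inequality gives $\|\Delta(t)\|_P^2\le(5\ee^{2Lt}-2)M^2/\alpha^2$.
\end{proof}

\subsection{Proofs of Prop.~\ref{prop:lower} and Cor.~\ref{cor:infinite}}
\begin{proof}[Proof of Prop.~\ref{prop:lower}]
The map $K$ has closed graph and convex values, so $F_\alpha(x)\subseteq\alpha K(x)$. Hence $t\mapsto\ee^{\alpha t}h_i(\phi_\alpha(t))$ is nondecreasing. Let $e_\alpha=\max_{[0,t_0]}\|\phi_\alpha-\phi\|$. It suffices to consider sequences of gains along which $e_\alpha\to0$. Any $\Lambda>\|\nabla h_i(\phi(t_0))\|$ is a Lipschitz constant of $h_i$ near $\phi(t_0)$. For large $\alpha$,
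\[
\Lambda e_\alpha\ge h_i(\phi_\alpha(t_0))\ge\ee^{-1}h_i(\phi_\alpha(t_0-1/\alpha))\ge\ee^{-1}\Big(\frac{a+o(1)}\alpha-\Lambda e_\alpha\Big).
\]
So $(1+\ee)\Lambda\,\alpha e_\alpha\ge a+o(1)$. Let $\Lambda$ decrease to $\|\nabla h_i(\phi(t_0))\|$.
\end{proof}

\begin{proof}[Proof of Cor.~\ref{cor:infinite}]
Choose $T>0$ with $k\ee^{-\mu T}\le1/2$. Let $\Dset$ consist of the points of $\Sset$ within distance $k\rho+1$ of the closure of $\phi([0,\infty))$. Let $C_0$ be the constant of Thm.~\ref{thm:rate} for $\Dset$ and $T$, and take $\alpha>C_0\max\{1,2/\rho\}$.

Put $d_j=\|\phi_\alpha(jT)-\phi(jT)\|$, so $d_0=0$, and suppose that $d_j\le2C_0/\alpha$. The PDS solution $\psi$ from $\phi_\alpha(jT)$ stays within $kd_j\le k\rho$ of $\phi$. As in Step 4, $\phi_\alpha$ exists on $[jT,(j+1)T]$ and stays within $C_0/\alpha$ of $\psi$. Hence $d_{j+1}\le d_j/2+C_0/\alpha\le2C_0/\alpha$. By induction, the error is at most $(2k+1)C_0/\alpha$ at all times.
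\end{proof}

\subsection{Proof of Thm.~\ref{thm:extended}}
\begin{proof}
Both hypotheses imply MFCQ, so $T_\Sset$ is the linearized cone.

\emph{Statement 1.} Let $A(x)=T_\Sset(x)\cap(f(x)+E)$ and $A_\alpha(x)=\alpha K(x)\cap(f(x)+E)$. Fix $\bar x\in\Sset$ and the corresponding $\bar w$. The set $A(\bar x)$ contains $f(\bar x)+R\bar w$ for large $R$, so it is nonempty. For $w\in A(\bar x)$ and $\delta>0$, the vector
\[
w+\delta\bar w+f(x)-f(\bar x)
\]
lies in $f(x)+E$. It satisfies all CBF inequalities strictly when $x\in\Sset$ is near $\bar x$ and $\alpha$ is large. This verifies the hypothesis of Lemma~\ref{lem:limit} on the sets $A_\alpha$ and $A$.

By compactness, it also shows that the QP is strictly feasible near any compact subset of $\Sset$ for all large $\alpha$, with a solution bounded uniformly in $\alpha$. Strict feasibility makes $A_\alpha$ continuous there, and hence the minimizer is continuous. It is tangent to $\Sset$ by Abadie's condition.

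A uniformly bounded sequence of solutions with $\alpha_k\to\infty$ is thus eventually equi-Lipschitz. Any uniform limit $\phi$ satisfies $\dot\phi\in T_\Sset(\phi)$ almost everywhere. It also satisfies $\dot\phi-f(\phi)\in E$, as one sees by passing to the limit in the integrated $\zeta$-equation. Lemma~\ref{lem:limit} now applies.

\emph{Statement 2.} We construct a metric in which the full projections coincide with the partial ones. Fix $\bar x\in\Sset$, and let $B_\zeta(x)$ and $B_\xi(x)$ be the partial Jacobians of $(h_i)_{i\in I(\bar x)}$. On a small ball around $\bar x$, the matrix $B_\xi$ has full row rank and the other constraints exceed a positive constant. On this ball set $W=B_\xi^\top(B_\xi B_\xi^\top)^{-1}B_\zeta$, or $W=0$ if $I(\bar x)$ is empty. Glue these matrices with a smooth, locally finite partition of unity. This gives a locally Lipschitz $W$ on $\Sset$ such that, for each compact $\Dset'\subseteq\Sset$, there is $\delta>0$ with
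\begin{equation}\label{eq:W}
\nabla_\zeta h_i(x)=W(x)^\top\nabla_\xi h_i(x)\quad\text{whenever }x\in\Dset',\ h_i(x)<\delta .
\end{equation}
Let $P_\xi$ be the lower right block of $P$. Define a locally Lipschitz metric $\tilde P$ by
\[
\|(a,b)\|^2_{\tilde P(x)}=\|a\|^2+\|b+W(x)a\|^2_{P_\xi(x)} .
\]
It agrees with $P$ on $E$. Whenever \eqref{eq:W} applies, $\tilde P^{-1}\nabla h_i=(0,P_\xi^{-1}\nabla_\xi h_i)\in E$.

Take $\Dset'=(\Dset+\ball)\cap\Sset$ and $x\in\Dset'$. Let $v$ be the $\tilde P$-projection of $f(x)$ onto $T_\Sset(x)$ or onto $\alpha K(x)$. The optimality conditions read $v=f(x)+\sum_i\lambda_i\tilde P^{-1}\nabla h_i$, where the sum runs over the constraints that are tight at $v$. In the first case, these have $h_i(x)=0$. In the second, they have $\alpha h_i(x)=-\nabla h_i(x)^\top v$. The right side is bounded on $\Dset'$ independently of $\alpha$, so $h_i(x)<\delta$ for large $\alpha$.

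In both cases $v\in f(x)+E$, and so $v$ also solves the extended problem. On $\Dset'$ and for large $\alpha$, the extended systems therefore coincide with \eqref{eq:pds} and \eqref{eq:cbf} for the metric $\tilde P$. Assumption~\ref{as:rate} holds by Prop.~\ref{prop:cq}, and Thm.~\ref{thm:rate} completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{nagurney} A. Nagurney and D. Zhang, \emph{Projected Dynamical Systems and Variational Inequalities with Applications}. Kluwer, 1996.
\bibitem{hauswirth2021} A. Hauswirth, S. Bolognani, and F. D\"orfler, ``Projected dynamical systems on irregular, non-Euclidean domains for nonlinear optimization,'' \emph{SIAM J. Control Optim.}, vol. 59, 2021.
\bibitem{ames} A. D. Ames, S. Coogan, M. Egerstedt, G. Notomista, K. Sreenath, and P. Tabuada, ``Control barrier functions: Theory and applications,'' in \emph{Proc. European Control Conf.}, 2019.
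\bibitem{dch} G. Delimpaltadakis, J. Cort\'es, and W. P. M. H. Heemels, ``Continuous approximations of projected dynamical systems via control barrier functions,'' arXiv:2403.00447, 2024.
\bibitem{dh} G. Delimpaltadakis and W. P. M. H. Heemels, ``On the relationship between control barrier functions and projected dynamical systems,'' arXiv:2309.04378, 2023.
\bibitem{ac1} A. Allibhoy and J. Cort\'es, ``Control barrier function based design of gradient flows for constrained nonlinear programming,'' arXiv:2204.01930, 2022.
\bibitem{ac2} A. Allibhoy and J. Cort\'es, ``Anytime solvers for variational inequalities: The (recursive) safe monotone flows,'' arXiv:2311.09527, 2023.
\bibitem{aw} A. Hauswirth, F. D\"orfler, and A. Teel, ``Anti-windup approximations of oblique projected dynamics for feedback-based optimization,'' arXiv:2003.00478, 2020.
\bibitem{bv} F. Bernicot and J. Venel, ``Convergence order of a numerical scheme for sweeping process,'' arXiv:1009.2837, 2010.
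\bibitem{rulla} J. Rulla, ``Error analysis for implicit approximations to solutions to Cauchy problems,'' \emph{SIAM J. Numer. Anal.}, vol. 33, 1996.
\bibitem{nsv} R. H. Nochetto, G. Savar\'e, and C. Verdi, ``Error control of nonlinear evolution equations,'' \emph{C. R. Acad. Sci. Paris S\'er. I}, vol. 326, pp. 1437--1442, 1998.
\bibitem{andreani} R. Andreani, J. M. Mart\'inez, A. Ramos, and P. J. S. Silva, ``Strict constraint qualifications and sequential optimality conditions for constrained optimization,'' \emph{Math. Oper. Res.}, vol. 43, pp. 693--717, 2018.
\bibitem{ht} W. P. M. H. Heemels and A. Tanwani, ``Existence and completeness of solutions to extended projected dynamical systems and sector-bounded projection-based controllers,'' arXiv:2303.09362, 2023.
\bibitem{sharif} B. Sharif, M. F. Heertjes, H. Nijmeijer, and W. P. M. H. Heemels, ``On the equivalence of extended and oblique projected dynamics with applications to hybrid integrator-gain systems,'' in \emph{Proc. American Control Conf.}, 2021.
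\bibitem{sfo} G. Delimpaltadakis, P. Mestres, J. Cort\'es, and W. P. M. H. Heemels, ``Safe feedback optimization through control barrier functions,'' arXiv:2602.09928, 2026.
\bibitem{motion} S. Hanegraaf, G. Delimpaltadakis, H. Chu, and W. P. M. H. Heemels, ``Control barrier functions in motion control,'' arXiv:2611.28200, 2026.
\bibitem{rw} R. T. Rockafellar and R. J.-B. Wets, \emph{Variational Analysis}. Springer, 1998.
\bibitem{aubin} J.-P. Aubin and A. Cellina, \emph{Differential Inclusions}. Springer, 1984.
\bibitem{mac} P. Mestres, A. Allibhoy, and J. Cort\'es, ``Regularity properties of optimization-based controllers,'' arXiv:2311.13167, 2023.
\end{thebibliography}
\end{document}
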